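# Freezing dynamics on graphs of bounded treewidth: exact complexity, optimal exponents and unbounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goles, Montealegre, Ríos-Wilson and Theyssier proved that specification checking for freezing automata networks is in NC when the alphabet, the degree and the treewidth are bounded. They deduced the same bound for four classical problems. We determine the exact complexity of all five problems. Specification checking and the predecessor problem are LOGCFL-complete, prediction is LOGDCFL-complete, and nilpotency and asynchronous reachability are L-complete. We lower the exponent in the work of the parallel algorithm from exponential to linear in each parameter, and prove this optimal under the Exponential Time Hypothesis. We also strengthen W[2]-hardness to XALP-completeness. Finally, we remove the degree bound for prediction, and for specification checking with threshold rules.

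## 1. Introduction

### 1.1 The problems

Let $G=(V,E)$ be a connected graph with $n$ vertices, and write $\Gamma[v]$ for the closed neighbourhood of $v$. Let $Q$ be a finite poset of *height* $h\ge1$, meaning that its longest chain has $h+1$ elements.

A *freezing network* gives each vertex $v$ a rule $F_v$. It maps each $x\in Q^{\Gamma[v]}$ to a nonempty set of states, all $\ge x_v$. In one step of an *orbit*, all vertices simultaneously move to states permitted by their rules. If all the sets are singletons, the network is *deterministic* and defines a map $F:Q^V\to Q^V$. It is *set-defined* by $\rho$ if $F_v(x)=\rho(x_v,\{x_u:u\in\Gamma[v]\})$ for all $v$.

Rules are given as tables unless stated otherwise. The time $t$ is given in unary, and $N$ denotes the input length. The following problems come from [1]. The last four concern deterministic networks.

- **SPEC.** Given $t$ and a language $L_v$ for each vertex, is there an orbit of $t$ steps in which the history of every $v$ belongs to $L_v$?
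- **Predecessor.** Given $c$ and $t$, is there $y$ with $F^t(y)=c$?
- **Prediction.** Given $c,t,v$ and $A\subseteq Q$, is $F^t(c)_v\in A$?
- **Nilpotency.** Is some power of $F$ constant?
- **Asynchronous reachability.** Given $c$ and $c'$, can $c'$ be reached from $c$ if an arbitrary set of vertices is updated at each step?

The languages $L_v$ may be explicit lists or regular expressions; the latter version is called REGSPEC in [1, 2]. Our upper bounds hold for both. Our lower bounds also hold for both, except that Theorem 2(b) uses regular expressions when $h>1$. Predecessor is a special case of SPEC.

### 1.2 Previous results

Fix $Q$, a degree bound $\Delta$ and a treewidth bound $k$. The main theorem of [1] solves SPEC on a CREW PRAM in time $O(\log^2 n)$ with
$$n^{O(|Q|^{\Delta(3k+2)})}$$
processors. This puts all five problems in NC. The same paper proves that SPEC is W[2]-hard with parameter $k$. It asks for hardness results inside NC, for stronger parameterized hardness, and whether the degree bound can be relaxed.

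The same authors later proved that, for bounded *pathwidth* and degree, REGSPEC is NL-complete and Nilpotency is in coNL [2]. Prediction for one-dimensional freezing cellular automata is in NL [3]. To my knowledge, these are the best previous bounds.

### 1.3 New results

Recall that $\mathrm L\subseteq\mathrm{LOGDCFL}\subseteq\mathrm{LOGCFL}\subseteq\mathrm{AC}^1\subseteq\mathrm{NC}^2$ and $\mathrm{NL}\subseteq\mathrm{LOGCFL}$.

**Theorem 1 (exact complexity).** For all fixed $Q,\Delta,k$:

- (a) SPEC and Predecessor are in LOGCFL.
- (b) Prediction is in LOGDCFL.
- (c) Nilpotency and Asynchronous reachability are in L. They are also decidable in linear time.

The problems in (a) and (b) are complete for these classes under logspace reductions, already for one fixed deterministic set-defined rule on trees of maximum degree 3. The problems in (c) are L-complete under first-order reductions, already on paths with three states.

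Thus the NL bound of [2] does not extend to trees unless NL = LOGCFL. By Fact B below, Prediction takes only $O(\log N)$ time on a CREW PRAM.

**Theorem 2 (dependence on the parameters).** There are absolute positive constants $C,\varepsilon,k_0$ with the following properties.

- (a) For fixed $Q$ of height $h$ and fixed $\Delta,k\ge1$, a CREW PRAM solves SPEC in time $O(\log^2N)$ with total work $O(N^{Ch\Delta k})$.
- (b) Assume the Exponential Time Hypothesis (ETH). For every $h\ge1$, $\Delta\ge3$ and $k\ge k_0$, SPEC on $Q=\{0<1<\dots<h\}$ cannot be solved in time $O(N^{\varepsilon h\Delta k})$.
- (c) Parameterized by the width of a supplied tree decomposition, SPEC is XALP-complete, already for deterministic rules, $Q=\{0,1\}$ and $\Delta=3$. In particular, it is W[$i$]-hard for every $i$.

Call a rule *$b$-threshold* if it is a function of $x_v$ and of $b$ tests of the form "at least $\theta$ neighbours have their state in $A$", where $A\subseteq Q$ is upward closed. Such a rule is given by its tests and this function. Examples with $b\le2$ are bootstrap percolation, freezing majority, and all Boolean set-defined freezing rules.

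**Theorem 3 (no degree bound).** Consider graphs of treewidth at most a fixed $k$ and of arbitrary degree.

- (a) Fix $h$. The alphabet, of height at most $h$, may be listed in the input. Let the rules be given in any format that can be evaluated in $\mathrm{NC}^i$, where $i\ge1$. Then the whole orbit of a given configuration of a deterministic network is computable in $\mathrm{NC}^{i+1}$. In particular, Prediction is in $\mathrm{NC}^2$ for rules given by Boolean formulas.
- (b) For fixed $Q$ and $b$, SPEC with $b$-threshold rules is in LOGCFL.

The upper bounds for SPEC refine the dynamic programming of [1, 2]. Membership in Theorem 1(a) can also be derived from the constraint-satisfaction encoding in [1] together with [11]. The main new ingredients are the prediction algorithms of Section 4 and the simulation of Section 6.

## 2. Tools

We use the following published results.

**Fact A** [4, 5]. LOGCFL is the class accepted in polynomial time by nondeterministic logspace machines with an auxiliary stack. LOGDCFL is the deterministic counterpart. LOGCFL also equals logspace-uniform $\mathrm{SAC}^1$. This is the class of polynomial-size, logarithmic-depth circuits with unbounded OR gates, binary AND gates, and negations only at the inputs.

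**Fact B** [6]. LOGDCFL is the class accepted in time $O(\log N)$ by CROW PRAMs with polynomially many processors and $O(\log N)$-bit words. A CROW PRAM is a CREW PRAM in which each cell can be written only by its owner, which is computable in logspace from the address and $N$.

**Fact C** [7, 8]. Fix $k$. For graphs of treewidth at most $k$, a rooted binary tree decomposition of depth $O(\log n)$ and width at most $4k+3$ is computable in logspace. One of depth $O(\log n)$ and width at most $3k+2$ is computable on an EREW PRAM in time $O(\log^2n)$ with linear work.

**Fact D** [7, 12]. Every fixed monadic second-order (MSO) sentence is decidable in logspace, and also in linear time, on structures of bounded treewidth.

**Fact E** [9]. XALP is the class of parameterized problems accepted by nondeterministic machines with an auxiliary stack in time $f(k)N^{O(1)}$ and space $f(k)\log N$, for a computable $f$. XALP-hardness implies W[$i$]-hardness for all $i$. The following problem is XALP-hard with parameter $\kappa$, since it contains Tree-Chained Multicolour Clique.

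> **Tree-CSP.** Each node of a rooted binary tree carries $\kappa$ variables with listed domains. Unary and binary constraints are given by tables, and binary constraints join variables at equal or adjacent nodes. Is there a satisfying assignment?

**Fact F** [10]. Under ETH there is $\delta>0$ such that 3-colourability of $\nu$-vertex graphs cannot be decided in time $O(3^{\delta\nu})$.

A *trace* is a word in $Q^{t+1}$ with at most $h$ changes of letter. The history of a vertex in an orbit is always a trace. As in [1, 3], we store a trace by its changes. This takes $O(\log N)$ bits for fixed $h$, and the number of traces is at most
$$R=|Q|^{h+1}(t+1)^h .$$

## 3. Algorithms for SPEC

Let $(X_w)$ be a tree decomposition of $G$, and put $Y_w=\bigcup_{v\in X_w}\Gamma[v]$. For every vertex $u$, the nodes $w$ with $u\in Y_w$ form a subtree. Indeed, they form the union of the subtrees $\{w:v\in X_w\}$ over $v\in\Gamma[u]$, and each of these meets the subtree of $u$.

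Call an assignment of traces to $Y_w$ *valid* if, for every $v\in X_w$, the trace of $v$ lies in $L_v$ and obeys $F_v$ at every step. By the subtree property, the instance is positive exactly when there are valid assignments, one for each $w$, that agree on the common vertices of adjacent nodes.

**Membership in Theorems 1(a) and 2(c).** Traverse the decomposition depth first. At each node, guess an assignment, check its validity, and compare it with the parent's assignment. Keep it on the stack while visiting a child.

Validity is checked by scanning the times $0,\dots,t$. For a regular expression, guess a run of the corresponding automaton during the scan. For fixed $Q$ and $\Delta$, the time is polynomial and the work space is $O(k\log N)$. Facts A, C and E give both claims. ∎

**Proof of Theorem 2(a).** Use the second decomposition in Fact C. Then $|Y_w|\le p:=(\Delta+1)(3k+3)$, so each node has at most $R^p$ assignments. Test all of them for validity in parallel. This takes time $O(\log^2N)$, since regular-expression membership is in NL.

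Now proceed bottom up. Mark a valid assignment if each child has a marked assignment compatible with it. Accept if the root has a marked assignment. Each of the $O(\log N)$ levels takes time $O(\log N)$. The total work is $N^{O(1)}R^{2p}=O(N^{Ch\Delta k})$. ∎

**Proof of Theorem 3(b).** We guess times and count neighbours, in the spirit of algorithms for target set selection [14].

Traverse the original bags $X_w$ depth first. At the topmost bag containing $v$, guess a non-decreasing trace for $v$. For each of its $b$ tests, also guess the first time $\sigma\in\{0,\dots,t+1\}$ at which the test holds, with $t+1$ meaning never.

Since $A$ is upward closed, the number $a(s)$ of neighbours with state in $A$ at time $s$ is non-decreasing. So the guesses determine all test outcomes, and we can check $F_v$ and $L_v$ at once. For the same reason, $\sigma$ is correct exactly when
$$a(\sigma-1)<\theta\quad(\text{if }\sigma\ge1),\qquad a(\sigma)\ge\theta\quad(\text{if }\sigma\le t).$$

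Both counts are sums over the edges at $v$. Assign each edge to one bag containing both its ends, and compute its contributions there. Each recursive call returns the partial counts for the vertices of its bag. Check the inequalities for $v$ on leaving its topmost bag. Each frame has $O(\log N)$ bits, so Fact A applies. ∎

## 4. Algorithms for Prediction

Fix a deterministic network and an initial configuration $c$. For $W\subseteq V$, let $\partial W$ be the set of vertices outside $W$ with a neighbour in $W$.

Let $\beta$ assign traces to $\partial W$. There is a unique assignment of histories to $W$ that starts from $c|_W$ and obeys the rules of $W$ when $\partial W$ follows $\beta$. Call it $\mathrm{Ev}(W,\beta)$. If $\beta$ has a larger domain, we restrict it to $\partial W$. Three properties follow directly from the definition.

1. The histories in $\mathrm{Ev}(W,\beta)$ are traces, since the rules never decrease a state.
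2. The values of $\mathrm{Ev}(W,\beta)$ at times $\le s$ depend only on the values of $\beta$ at times $<s$.
3. If $W'\subseteq W$ and $\xi=\mathrm{Ev}(W,\beta)$, then $\xi|_{W'}=\mathrm{Ev}(W',\beta\cup\xi)$.

Take the first decomposition in Fact C, and add the queried vertex to every bag. Bags now have size at most $p=4k+5$. Let $V_w$ be the set of vertices that occur only in bags of the subtree rooted at $w$. Writing $w_j$ for the children of $w$, put $S_w=V_w\setminus\bigcup_jV_{w_j}$.

The decomposition axioms give $S_w\subseteq X_w$ and $\partial V_w\subseteq X_w$. They also show that no edge joins $V_{w_1}$ to $V_{w_2}$, so
$$\partial V_{w_j}\subseteq S_w\cup\partial V_w.$$
At the root, $V_w=V$ and $S_w$ contains the queried vertex.

### 4.1 Proof of Theorem 3(a)

For every node $w$ and every assignment $\beta$ of traces to $\partial V_w$, we compute the *entire* array $\mathrm{Ev}(V_w,\beta)$. There are at most $R^p$ arrays per node, each with at most $n(t+1)$ entries. This is polynomial regardless of the degrees.

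Suppose the arrays of the children of $w$ are known. In parallel, for every $\beta$ and every assignment $\gamma$ of traces to $S_w$, look up the arrays $\mathrm{Ev}(V_{w_j},\beta\cup\gamma)$. Together with $\beta$ and $\gamma$, they give a history for every neighbour of every vertex of $S_w$. Test that $\gamma$ starts from $c$ and that each vertex of $S_w$ obeys its rule at each time. All these tests run in parallel.

The tests succeed exactly when the assembled histories satisfy the definition of $\mathrm{Ev}(V_w,\beta)$. By uniqueness and properties 1 and 3, exactly one $\gamma$ succeeds. Select its array.

One level of the decomposition needs polynomial size and depth $O(\log^iN)$. There are $O(\log N)$ levels, and the array at the root is the orbit. ∎

**Remark.** Theorem 3(a) does not extend to the other problems unless NP = NC. Take a Boolean star whose leaves always move to 1, and a formula $\varphi$ on the leaves.

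- With centre rule $x\vee\varphi$, the all-1 configuration is asynchronously reachable from the all-0 configuration exactly when $\varphi$ is satisfiable.
- With centre rule $x\vee\neg\varphi$, the configuration with centre 0 and all leaves 1 has a one-step predecessor exactly when $\varphi$ is satisfiable.

Hardness of Nilpotency on stars is noted in [1].

### 4.2 Proof of membership in Theorem 1(b)

Now the degree is at most $\Delta$. Let $I_w$ be the set of vertices of $V_w$ with a neighbour outside $V_w$. Then
$$|I_w|\le\Delta p,\qquad I_w\subseteq S_w\cup\bigcup_jI_{w_j},\qquad \partial S_w\subseteq\partial V_w\cup\bigcup_jI_{w_j}.$$

We describe a procedure $\mathrm{Solve}(w,\beta)$ that returns the restriction of $\mathrm{Ev}(V_w,\beta)$ to $S_w\cup I_w$. For an assignment $\gamma$ of traces to $S_w$, put
$$\Phi(\gamma)=\mathrm{Ev}\Bigl(S_w,\ \beta\cup\bigcup_j\mathrm{Ev}(V_{w_j},\beta\cup\gamma)\Bigr).$$
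To compute $\Phi(\gamma)$, call Solve once for each child and then simulate the vertices of $S_w$ for $t$ steps.

The procedure starts with $\gamma$ constantly equal to $c|_{S_w}$ and repeats the following steps.

1. Compute $\Phi(\gamma)$.
2. If $\Phi(\gamma)=\gamma$, return the required traces, taken from $\gamma$ and the children's latest answers.
3. Otherwise, let $s$ be the first time at which they differ. Replace $\gamma$ by the assignment that equals $\Phi(\gamma)$ up to time $s$ and is constant from time $s$ on.

Let $\gamma^*=\mathrm{Ev}(V_w,\beta)|_{S_w}$.

**Claim.** The loop stops within $hp+1$ iterations, with $\gamma=\gamma^*$.

*Proof.* We maintain the following invariant: for some $s_0$, the assignment $\gamma$ agrees with $\gamma^*$ up to time $s_0$ and is constant from $s_0$ on. Initially $s_0=0$.

If $\gamma=\gamma^*$, then $\Phi(\gamma)=\gamma$ by property 3, and the loop stops.

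Otherwise, let $s>s_0$ be the first time at which $\gamma$ and $\gamma^*$ differ. By property 2, $\Phi(\gamma)$ agrees with $\Phi(\gamma^*)=\gamma^*$ at all times $\le s$. Hence $s$ is exactly the time found in step 3, and the update restores the invariant with $s_0=s$. Moreover, before the update,
$$\gamma^*(s-1)=\gamma(s-1)=\gamma(s)\ne\gamma^*(s).$$
So each update advances $s_0$ to a time at which $\gamma^*$ changes. There are at most $h|S_w|\le hp$ such times. ∎

By property 3, the returned traces are correct. Each call makes at most $2(hp+1)$ recursive calls, and the recursion depth is $O(\log n)$. So the total number of calls is polynomial.

A call stores a constant number of traces, hence $O(\log N)$ bits, and suspended calls are kept on the stack. The decomposition is recomputed in logspace when needed. The root call returns the whole trace of the queried vertex. By Fact A, Prediction is in LOGDCFL. ∎

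## 5. Nilpotency and asynchronous reachability

Encode the network as a relational structure on $V$. Use binary relations "$u$ is the $j$-th neighbour of $v$" for $j\le\Delta$. Use unary relations for the finitely many possible rule tables and for the given configurations. The Gaifman graph of this structure is $G$. By Fact D, Theorem 1(c) follows once both problems are expressed in MSO.

**Nilpotency.** Every orbit reaches a fixed point within $hn$ steps. So $F$ is nilpotent exactly when it has a unique fixed point. A configuration is a partition of $V$ into $|Q|$ sets, and being a fixed point is a first-order property of these sets. Uniqueness is therefore an MSO property.

**Asynchronous reachability.** A *plan* consists of the following data.

- For each $v$, a chain $c_v=q_{v,0}<\dots<q_{v,\ell_v}=c'_v$. The pairs $(v,i)$ with $1\le i\le\ell_v$ are called *events*.
- For each event $(v,i)$ and each neighbour $u$ of $v$, an index $j=j(v,i,u)\in\{0,\dots,\ell_u\}$. We require that $F_v$ return $q_{v,i}$ when $v$ has state $q_{v,i-1}$ and each neighbour $u$ has state $q_{u,j(v,i,u)}$.

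Associate with a plan the inequalities
$$\tau(v,i-1)<\tau(v,i),\qquad \tau(u,j)<\tau(v,i),\qquad \tau(v,i)\le\tau(u,j+1),$$
where $j=j(v,i,u)$. Omit those that mention a pair that is not an event.

An asynchronous orbit from $c$ to $c'$ gives a plan and a solution: let $\tau(v,i)$ be the first time at which $v$ has state $q_{v,i}$. Conversely, given a solution in positive integers, update $v$ exactly in the steps ending at the times $\tau(v,i)$. By induction on time, each update sees the states prescribed by the plan. So the orbit reaches $c'$.

Draw an arc from the left side of each inequality to its right side. The system is solvable exactly when no directed cycle contains a strict arc. For sufficiency, number the strongly connected components in topological order.

A plan has bounded size at each vertex, so a fixed number of vertex sets encode it. A set of events is encoded by $h$ vertex sets, and the arcs are first-order definable. Reachability between events is thus MSO-definable, and so is the existence of a solvable plan.

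**Hardness.** Given a directed path by its successor relation and two distinct vertices $a,b$, deciding whether $a$ precedes $b$ is L-complete under first-order reductions [13].

Use states $0<1<2$. A vertex moves to 2 if a neighbour has state 2, or if it is $b$ and has state 1. Otherwise it moves from 0 to 1 if it is $a$ or its predecessor is nonzero.

The all-2 configuration is always fixed. If $a$ precedes $b$, it is the only fixed point. If not, state 2 never appears from the all-0 configuration, under any schedule. So nilpotency, and asynchronous reachability of all-2 from all-0, are each equivalent to $a$ preceding $b$. ∎

## 6. Simulating circuits over large alphabets

The reductions in [1, 2] use signals to compare distances. We use the arrival time of a signal to carry a number, and show that arbitrary functions of such numbers can be computed on a tree.

### 6.1 Flags

A *flag* is a Boolean vertex $a$ with a rule
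$$a(s+1)=a(s)\vee\varphi_a(s),$$
where the *trigger* $\varphi_a$ is a function of the flags that $a$ reads. In the graph of a flag system, each flag is adjacent to the flags it reads. Flags start at 0, except for designated *free* flags, whose initial values are arbitrary.

A flag *fires* at the first time it equals 1. A flag *copies* $a$ if its trigger is $a$.

A *timer of length $u$* is a path of $u$ flags. The first has trigger 1, and each other flag copies the preceding one. The last flag fires at time $u$, and we identify the timer with this flag.

Suppose $u\ge M$ and the first $M-1$ flags of the timer are made free. It then fires at time $u-j$, where $j$ is the largest index of a flag that is initially on, or $j=0$ if there is none. Its possible firing times are therefore exactly $u-M+1,\dots,u$.

A *layout of load $\lambda$* maps the vertices of a graph to the nodes of a tree, at most $\lambda$ per node, so that adjacent vertices go to equal or adjacent nodes. A flag system with such a layout gives a deterministic freezing network in two ways.

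- **Boolean form.** Each flag is a vertex. Taking as bags the flags at a node and at its parent gives a tree decomposition of width less than $2\lambda$.
- **Tree form.** Each tree node is a vertex and stores its flags. The alphabet is $\{0,1\}^\lambda$ with the product order.

From now on $M\ge2$ is a power of two, and $[M]=\{0,\dots,M-1\}$.

**Lemma 4 (table lookup).** Let $f$ be a partial function from $[M]^2$ to $[M]$. Let $T_1,T_2\ge1$ and $T\ge\max(T_1,T_2)+5M$. There is a flag system that reads two external flags $a_1,a_2$, once each, and has the following properties.

1. Suppose $a_i$ fires at time $T_i+x_i$, with $x_i\in[M]$. Then the output flag fires at time $T+f(x_1,x_2)$ if this value is defined, and never otherwise.
2. All flags have degree at most 3, and the output has degree 2.
3. It has a layout of load 9 in a tree $B$, with the output and the two flags reading $a_1,a_2$ at the root. Here $B$ is the complete binary tree of depth $d=2\log_2M$, with a path of length $T+M$ hung from each leaf.

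*Proof.* Identify the leaves of the complete binary tree with the pairs $y\in[M]^2$. Put flags $D_1,D_2,U$ at each node of this binary tree. At the root, $D_i$ copies $a_i$. Elsewhere it copies the parent's $D_i$. At an internal node, the trigger of $U$ is the OR of the children's flags $U$. The output is $U$ at the root.

At each leaf $y$, add:

- timers $A_i$ of length $T_i+y_i+d+1$, for $i=1,2$;
- flags $E_i$ with trigger $D_i\oplus A_i$, for $i=1,2$;
- a flag $E$ with trigger $E_1\vee E_2$;
- a timer $A$ of length $T+f(y)-d-1$, or a flag $A$ that never fires if $f(y)$ is undefined.

The trigger of $U$ at this leaf is $A\wedge\neg E$. Lay the timers along the path below the leaf. Properties 2 and 3 hold by inspection.

At every leaf, $D_i$ fires at time $T_i+x_i+d+1$. At the leaf $y=x$, it fires together with $A_i$, so $E$ never fires. There $U$ fires at time $T+f(x)-d$, or never if $f(x)$ is undefined.

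At any other leaf, $y_i\ne x_i$ for some $i$. Then $E_i$ fires at most one step after $A_i$, so $E$ is on by time $T_i+M+d+2$. Since $d\le M$ and $M\ge2$, this is at most $T-d-1$. Thus $E$ is on whenever $A$ is, and $U$ never fires at this leaf.

A signal from the leaf $x$ reaches the root in $d$ more steps, which proves property 1. ∎

### 6.2 Word circuits

A *word circuit* over $[M]$ is a sequence of gates $g_1,\dots,g_m$. Each gate is one of:

- a constant in $[M]$;
- a *guess*, which may take any value in $[M]$;
- a *table gate*, which applies a listed function $[M]^2\to[M]$ to two wires from earlier gates, possibly the same gate.

The last gate is a table gate whose function may be partial. Every other gate has an outgoing wire. The circuit *accepts* if the last gate is defined for some choice of guesses.

**Lemma 5 (simulation).** From a word circuit with a layout of load $\lambda$ in a rooted binary tree, one can compute in logspace:

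- a connected flag system of maximum degree 3;
- a layout of it, of load $O(\lambda)$, in a tree of maximum degree 3;
- an *accepting flag* and a time $t_0$.

For every choice of the free flags, the accepting flag fires by time $t_0$ or never. It fires for some choice exactly when the circuit accepts. If there are no guesses, there are no free flags.

*Proof.* Put $T_i=i(5M+8\lambda+3)$ and $t_0=T_m+M$. We represent the value $x$ of gate $g_i$ by an output flag firing at time $T_i+x$.

*The tree.* Replace each node $v$ of the given tree by an edge $v^+v^-$, and join $v^-$ to $u^+$ for each child $u$ of $v$. Join $v^+$ to the root $b_v$ of a new copy of the tree $B$ from Lemma 4, with hanging paths of length $t_0$. The resulting tree has maximum degree 3. For adjacent $u,v$, the nodes $b_u$ and $b_v$ are at distance 4.

*Gates.* Implement each gate placed at $v$ in the copy of $B$ below $b_v$, with its output at $b_v$.

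- If $g_i$ is the constant $x$, use a timer of length $T_i+x$.
- If $g_i$ is a guess, use a timer of length $T_i+M-1$ whose first $M-1$ flags are free.
- If $g_i$ is a table gate, use Lemma 4 with $T=T_i$ and the input offsets specified next.

*Wires.* At most $8\lambda$ wires leave the gates placed at $v$. After the output flag of each gate, put at $b_v$ a chain of copying flags, one for each outgoing wire. Each wire starts at its own flag of this chain. A wire to a neighbouring node $u$ uses three more copying flags, placed on the nodes between $b_v$ and $b_u$.

A wire from $g_j$ to $g_i$ thus has a known delay $e\le8\lambda+3$. Use $T_j+e$ as its input offset in Lemma 4. Since $T_j+e\le T_i-5M$, the lemma applies.

By induction on $i$, the output flags represent the gate values. Take the output of $g_m$ as the accepting flag.

All degrees are at most 3, and the load is $O(\lambda)$. The system is connected because every gate has a directed path to $g_m$. Each flag is described by a constant number of polynomially bounded indices, and its trigger and position follow from these by arithmetic and table lookup. So the construction runs in logspace. ∎

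## 7. Completeness

### 7.1 SPEC

A Tree-CSP instance becomes a word circuit of load $O(\kappa^2)$ as follows. Merge constraints on the same pair of variables, and express each domain by a unary constraint. Use a guess for each variable and a 0/1-valued table gate for each constraint. Take conjunctions up the tree, and end with a gate that is defined only if the total conjunction is 1.

Apply Lemma 5. Specify that all non-free flags are off at time 0 and that the accepting flag is on at time $t_0$. This gives an equivalent instance of SPEC. For a fixed alphabet, the allowed traces can be listed in logspace.

**Proof of Theorem 2(c).** The Boolean form has maximum degree 3 and comes with a tree decomposition of width $O(\kappa^2)$. Hardness follows from Fact E. Membership was proved in Section 3. ∎

**LOGCFL-hardness.** For $\kappa=1$, the tree form has a fixed alphabet and lives on a tree of maximum degree 3. So it suffices to show that Tree-CSP with $\kappa=1$ is LOGCFL-hard. We recall the standard proof-tree argument (compare [5, 11]).

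Take an $\mathrm{SAC}^1$ circuit of depth $D=O(\log N)$, together with its input. At each node of the complete binary tree of depth $D$, put a variable ranging over the gates and input literals. Impose these constraints:

- The root is labelled by the output gate, and each leaf by a true literal.
- Each child of a node labelled by an OR gate is labelled by an input of that gate.
- The children of a node labelled by an AND gate are labelled by its left and right inputs respectively.
- The children of a node labelled by a literal have the same label.

In a solution every label is true, by induction from the leaves. Conversely, if the output is true, we obtain a solution by choosing true labels from the root down. The instance has polynomial size and is computable in logspace. ∎

### 7.2 Predecessor

We must force a legal initial configuration using only the final one. Start from the tree form just constructed, with $n$-vertex tree $G$, alphabet $Q_0$ and rules $F_v$. Let $J_v\subseteq Q_0$ be the set of allowed initial states of $v$, and let $0$ be the least element of $Q_0$.

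Put $t=t_0+n+1$. Attach a new path $z_1,\dots,z_t$ by joining $z_1$ to a leaf of $G$, and set $J_{z_i}=\{0\}$. Add a *seed* state $\hat q$ for each $q\in Q_0$, below all of $Q_0$. Also add two maximal states $\top,\bot$ above all of $Q_0$. The rules are as follows.

1. The states $\top$ and $\bot$ never change.
2. A vertex $v$ in state $\hat q$ moves to $q$ if $q\in J_v$ and all its neighbours are seeds. Otherwise it moves to $\bot$.
3. A vertex of $G$ with state in $Q_0$ moves to $\top$ if a neighbour in $G$ has state $\top$, or if it stores the accepting flag and this flag is on. Otherwise it applies $F_v$ if all its neighbours in $G$ have states in $Q_0$, and stays unchanged if not.
4. A vertex $z_i$ with state in $Q_0$ moves to $\top$ if $i=1$ or $z_{i-1}$ has state $\top$. Otherwise it stays unchanged.

The target at time $t$ has state $0$ at $z_t$ and $\top$ everywhere else.

Suppose the circuit accepts. Start from the seeds of an accepting initial configuration, with $\hat0$ on the path. The simulation runs one step late, so $\top$ appears in $G$ by time $t_0+2$ and fills $G$ by time $t$. Each $z_i$ becomes $\top$ at time $i+1$. Hence the target is reached at time $t$.

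Conversely, suppose $y$ reaches the target at time $t$. Then $\bot$ never occurs. If $y$ had no seed, each $z_i$ would be $\top$ by time $i$, contradicting the target at $z_t$. So $y$ has a seed. By rule 2 and connectivity, every vertex of $y$ is then the seed of an allowed state.

From time 1 until $\top$ first appears in $G$, the tree $G$ therefore follows a legal run of the flag system. That first $\top$ can only be caused by the accepting flag. So the circuit accepts. ∎

### 7.3 Prediction

Take a language in LOGDCFL and a CROW PRAM deciding it in $D=O(\log N)$ steps, as given by Fact B. Treat registers, program counters and local memory as cells owned by their processor. Let $\mu_j(a)$ be the content of cell $a$ after $j$ steps. The table $\mu_0$ is computable in logspace from the input.

As observed in [6], a constant number $b$ of adaptive queries to $\mu_j$ determine $\mu_{j+1}(a)$. One reads the old content of $a$, the program counter of its owner, and the addresses and operands of the owner's instruction. No other processor can write to $a$.

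The address $a$ and the answers obtained so far fit in $O(\log N)$ bits. Hence there are a polynomially bounded $M$ and logspace-computable tables $\alpha_i,\eta_i$ over $[M]$ such that
$$z_0=a,\qquad z_i=\eta_i\bigl(z_{i-1},\,\mu_j(\alpha_i(z_{i-1}))\bigr)\quad(1\le i\le b),\qquad \mu_{j+1}(a)=z_b .$$
Unused table entries are filled arbitrarily.

We build a circuit module $C_j$ computing $\mu_j$, laid out in a binary tree with its input and output at the root. The module $C_0$ is a single table gate.

For $C_{j+1}$, take a path $v_1,\dots,v_b$ rooted at $v_1$. Give each $v_i$ the root of a new copy of $C_j$ as an additional child. Place four gates at $v_i$:

- an identity gate receiving $z_{i-1}$ from the parent node;
- the gate $\alpha_i$, which feeds the attached copy of $C_j$;
- the gate $\eta_i$, which receives the answer of that copy and computes $z_i$;
- an identity gate passing $z_b$ back towards $v_1$.

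The load is 4, and $C_j$ has at most $(5b)^j$ gates. So $C_D$ has polynomial size. Its gates are named by strings of length $O(D)$ over a fixed alphabet, and can be listed in evaluation order in logspace.

At a new root, add a constant gate that feeds $C_D$ the address of the PRAM's output cell. Add there also a last gate that is defined exactly on the accepting answer.

This circuit has no guesses. The tree form from Lemma 5 therefore has a fixed alphabet and starts from the all-zero configuration. Its accepting flag is on at time $t_0$ exactly when the PRAM accepts. Thus Prediction is LOGDCFL-hard. ∎

### 7.4 One set-defined rule

The three reductions for Theorem 1(a) and (b) use trees of maximum degree 3 and finitely many rule tables. We may take these tables over a common alphabet. We now apply the colouring device of [1].

Root the tree, and colour each vertex by its depth modulo 3 and its rank among its siblings. These colours are computable in logspace, and they are distinct within each closed neighbourhood.

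Add to each state a label that never changes. It records the vertex's colour, the ordered list of its neighbours' colours, and its rule table. A single set-defined rule can now recognize the neighbours by colour and apply the recorded table. It leaves the state unchanged if a required colour does not occur exactly once in the set of states it sees.

The specification, the target configuration or the initial configuration, respectively, fixes all labels. This completes the proof of Theorem 1. ∎

## 8. Optimality of the exponent

We prove Theorem 2(b). Fix $h\ge1$, $\Delta\ge3$ and $k\ge46$. Put
$$r=\lfloor(k-21)/3\rfloor,\qquad b=\lfloor\Delta/2\rfloor,\qquad K=hbr .$$
Since $r\ge k/6$ and $b\ge\Delta/3$, we have $K\ge h\Delta k/18$.

Given a graph with $\nu$ vertices, split its vertices into $K$ blocks of size at most $\lceil\nu/K\rceil$. Let $M$ be the least power of two with $M\ge3^{\lceil\nu/K\rceil}$. Introduce one variable over $[M]$ for each block, encoding a 3-colouring of it.

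For each of the $m=\binom K2$ pairs of blocks, impose the constraint that the two values encode a proper colouring of their union. These constraints are satisfiable exactly when the graph is 3-colourable. Index the variables as $x_{i,j,p}$, with $1\le i\le r$, $1\le j\le b$ and $1\le p\le h$.

We build a network on $\{0,\dots,h\}$ with $t=(h+5)M+1$. The specification makes all vertices start at 0. Flags and hubs use only the states 0 and 1, and their tables are extended to the other states in any freezing way.

**Data vertices.** For $1\le\ell\le2m$ and all $i,j$, create a vertex $u_{\ell,i,j}$. At each step it may keep its state or increase it by one, up to $h$. Its specification is
$$0^M\ \prod_{p=1}^h\Bigl(\ \bigcup_{x\in[M]}(p-1)^x\,p^{M-x}\Bigr)\ h^* ,$$
where products and powers denote concatenation. This expression has size $O(hM^2)$. It says that each state $p\ge1$ first appears at a time $pM+x$ with $x\in[M]$. We read this $x$ as the value of $x_{i,j,p}$ in layer $\ell$.

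**Hubs.** For $0\le\ell\le2m$ and each $i$, create a hub $w_{\ell,i}$. Join each $u_{\ell,i,j}$ to $w_{\ell-1,i}$ and to $w_{\ell,i}$.

For $0<\ell<2m$, the hub $w_{\ell,i}$ moves to 1 if $u_{\ell,i,j}$ and $u_{\ell+1,i,j}$ have different states for some $j$. The other hubs never change. The specification requires every hub to stay at 0. This holds exactly when all layers encode the same assignment.

**Constraints.** For the $e$-th constraint, read its first variable in layer $2e-1$ and its second in layer $2e$. To read $x_{i,j,p}$ in layer $\ell$, attach to $u_{\ell,i,j}$ a flag with trigger "the state of $u_{\ell,i,j}$ is at least $p$". This flag fires at time $pM+1+x_{i,j,p}$.

Feed the two flags into the system of Lemma 4. Take $T=t$, and let $f$ be 0 on the allowed pairs and undefined elsewhere. The specification requires the output to be on at time $t$.

By Lemma 4, the resulting instance of SPEC is positive exactly when the graph is 3-colourable.

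**Degree and treewidth.** Hubs have degree at most $2b\le\Delta$. All other vertices have degree at most 3.

Let $Z_e$ consist of the hubs in layers $2e-2$, $2e-1$ and $2e$, the two data vertices read by constraint $e$, and the two flags reading them. Then $|Z_e|=3r+4$. Arrange the bags $Z_1,\dots,Z_m$ in a path.

For each other data vertex $u$ in layer $2e-1$ or $2e$, attach the bag $Z_e\cup\{u\}$ to $Z_e$. Also attach the decomposition of the $e$-th lookup system, whose bags have size at most 18, after adding $Z_e$ to each of its bags. This gives a tree decomposition of width at most $3r+21\le k$.

**Running time.** There is an absolute constant $C_1$ such that the instance has length
$$N=O(M^{C_1})=O(3^{C_1\nu/K})$$
and is built in time $3^{C_1\nu/K}\nu^{O(1)}$. The hidden constant factors depend on $h,\Delta,k$.

With $\delta$ from Fact F, choose
$$\varepsilon=\frac{\delta}{36C_1},\qquad k_0=\max\Bigl(46,\ \Bigl\lceil\frac{36C_1}{\delta}\Bigr\rceil\Bigr).$$
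For $k\ge k_0$ we have $C_1/K\le\delta/2$, so the construction takes time $3^{\delta\nu/2}\nu^{O(1)}$. An algorithm with running time $O(N^{\varepsilon h\Delta k})$ would decide the instance in time
$$O(3^{18C_1\varepsilon\nu})=O(3^{\delta\nu/2}).$$
Together these contradict Fact F.

Finally, if $h=1$, each vertex has at most $t+2$ non-decreasing traces. In that case the specification can be given by explicit lists. ∎
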